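\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ovp}{\overline{\mathfrak{p}}}
\newcommand{\ovq}{\overline{\mathfrak{q}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Spre}{S_{\mathrm{pre}}}
\newcommand{\Sact}{S_{\mathrm{act}}}
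\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Higher Selmer groups via cubes]{The distribution of higher Selmer groups via cubes of twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smith's theorem on the distribution of $\ell^\infty$-Selmer groups in grid classes of twists, in its original generality. For a grid of height $H$, the error term improves from $\exp(-c(\log\log\log H)^{1/2})$ to $(\log\log H)^{-1/2}$.

The algebra in the proof is the Leibniz rule for finite differences of cocycles over a cube of twists. Two rounds of Cauchy--Schwarz then reduce the equidistribution of each Cassels--Tate pairing to a bilinear character sum, which is estimated with the convexity bound.
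\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of \cite{Smi1}. That theorem, \cite[Theorem 4.18]{Smi1}, concerns certain families of twists of a Galois module, called grid classes, on which the first Selmer group is constant. It says that the higher Selmer ranks in such a family follow a Markov chain defined by random matrices. Smith combines it with \cite{Smi2} to obtain his results on $2^\infty$-Selmer groups of quadratic twists of elliptic curves and on the Cohen--Lenstra--Gerth heuristics. See \cite{Ell} for a survey.

\subsection{Selmer ranks in grid classes}
We state the result as Theorem \ref{thm:main}, once the definitions are in place. It covers all the number fields, modules and grid classes that Smith's theorem covers. For a grid of height $H$, he bounds the distance to the Markov chain by $\exp(-c(\log\log\log H)^{1/2})$. We obtain the smaller bound
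\[(\log\log H)^{-1/2}=\exp\left(-\tfrac12\log\log\log H\right).\]

We take the definitions from \cite{Smi1}, but none of the results. Apart from standard Galois cohomology and class field theory, including Poitou--Tate duality, we quote two things: the basic properties of the Cassels--Tate pairing (Theorem \ref{thm:CT}) and the convexity bound \eqref{eq:convex}.

\subsection{An overview of the proof}
The Selmer rank at level $k+1$ is the dimension of the kernel of a Cassels--Tate pairing at level $k$. So we need cancellation in a sum $\sum_{x\in Y}\exp(2\pi i\ct_x)$, where $\ct_x$ is a linear combination of entries of this pairing and $Y$ is a set of twists with prescribed behavior at the lower levels. The difficulty is that $Y$ has no explicit description.

\subsubsection{Cubes of twists}
Twists are indexed by tuples of primes. We let $k+2$ of the primes vary, calling them $p=(p_1,\dots,p_k)$, $a$ and $b$. Two tuples $p$ and $q$ span a cube with $2^k$ vertices. We use two principles, both due to Smith.
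\begin{itemize}
\item The alternating sum of $\ct_x$ over such a cube is the value at the Frobenius of $b$ of a character determined by the cube and $a$.
\item One may take $Y$ to be \emph{closed}: if it contains all but one of the vertices of a suitable cube of dimension $k+1$, then it contains the last.
\end{itemize}
The hypotheses of the theorem turn out to imply that every Selmer cocycle lifts to a global cocycle one level higher. The character above is then just the alternating sum of these lifts, and both principles follow from one identity, \eqref{eq:Leibniz}.

\subsubsection{Removing the unknown set}
The main new step is the way closure is used. Cauchy--Schwarz turns our sum into a sum over cubes, weighted by the indicator function of $Y$ at each vertex. Closure lets us delete the indicator at the vertex $q$. Each indicator that remains is independent of some coordinate of $q$, so a second round of Cauchy--Schwarz deletes all of them. This leaves a bilinear character sum in $a$ and $b$.

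In \cite{Smi1}, equidistribution is instead forced on subgrids with long sides. That requires covering the grid class evenly by subgrids (Section 6.2 there), a theory of closed sets and their bases with a probabilistic construction (Section 7.1), a family of Galois modules attached to subgrids (Section 7.2), and governing expansions over an auxiliary field together with the equidistribution of their symbols (Section 8). None of these is needed here.

\subsection{Earlier work}
Relations between Selmer groups over a cube of twists go back to \cite{Smi17}. The two principles above correspond to \cite[Lemmas 8.5, 8.9 and 8.10]{Smi1}, and our certificates and signatures are variants of the ones used there. The idea of finishing with a bilinear sum over a field of growing degree is also from \cite{Smi1}, which adapts the use of H\"older's inequality in \cite{FIMR}.

Koymans and Smith \cite{KS} use Cauchy--Schwarz to prove a trilinear large sieve for R\'edei symbols, which controls the first Cassels--Tate pairing in cubic twist families. For a specially constructed family of cubic twists of one elliptic curve, Xu computes higher pairings from global lifts of Selmer cocycles \cite[Section 2.3]{Xu} and studies their distribution by repeated Cauchy--Schwarz \cite[Appendix A]{Xu}. Lemma \ref{lem:box} is the standard box norm inequality; see \cite{BNS,Gow}.

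\subsection{The plan of this paper}
Sections \ref{sec:notation}--\ref{sec:selmer} give the definitions and state the theorem. Section \ref{sec:bilinear} contains the bilinear estimate. Section \ref{sec:reduction} reduces the theorem to a bound for an exponential sum. Section \ref{sec:cubes}, which involves no number theory, develops the tools for cubes, and Section \ref{sec:proof} applies them to prove that bound.

\section{Notation}\label{sec:notation}

Number fields are subfields of $\overline\Q$, and $G_F=\Gal(\overline\Q/F)$. The base field $F$ is fixed throughout. A prime $\ovp$ of $\overline\Q$ has a decomposition group $G_{\ovp}\subset G_F$, an inertia group $I_{\ovp}$ and a Frobenius element $\Frob\ovp$. We fix a topological generator $\overline\zeta$ of $\widehat\Z(1)$ and choose $t_{\ovp}\in I_{\ovp}$ whose image under the tame character is that of $\overline\zeta$. For a place $v$ of $F$, the symbols $G_v$, $I_v$ and $t_v$ refer to a chosen place above $v$.

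Using $\overline\zeta$, we identify the group $M(-1)=\Hom(\widehat\Z(1),M)$ with $M$, and $\mu_\ell$ with $\frac1\ell\Z/\Z$. Suppose $M$ is finite, unramified at $\ovp$, and of order prime to $\ovp$. A cocycle $\phi\in Z^1(G_{\ovp},M)$ then restricts to an equivariant homomorphism on $I_{\ovp}$. This restriction is determined by $\phi(t_{\ovp})$, which lies in $M(-1)^{G_{\ovp}}$.

Cocycles and characters are continuous, and $M_G$ denotes coinvariants. We write $\ee(y)=\exp(2\pi iy)$, $\Nm$ for the absolute norm, $\EE$ for the average over a finite set, and $\log^{(3)}$ and $\exp^{(3)}$ for threefold iterates.

\section{Symbols and ramification sections}\label{sec:symbols}

Fix a finite Galois extension $K/F$, an integer $e_0$ with $\mu_{e_0}\subset K$, and a finite set $\sV_0$ of places of $F$ that includes the archimedean places, the divisors of $e_0$ and the places ramified in $K$. In this section $M$ is a finite $\Gal(K/F)$-module killed by $e_0$, and $\ovp,\ovq$ are primes of $\overline\Q$ not above $\sV_0$.

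Let $E(\ovp)$ be the decomposition field of $\ovp$ in $K/F$. For $F\subseteq E\subseteq K$, let $E(\sV_0)$ be the largest abelian extension of $E$ that has exponent dividing $e_0$ and is unramified outside $\sV_0$.

\begin{defn}\label{defn:class}
An \emph{approximate generator} for $\ovp$ is an element $\alpha_{\ovp}\in E(\ovp)^\times$ whose valuation modulo $e_0$ is $1$ at $\ovp\cap E(\ovp)$ and $0$ at every other prime not above $\sV_0$. The tuple $(K/F,\sV_0,e_0)$ is \emph{unpacked} if every $\ovp$ has one. We assume this and fix the $\alpha_{\ovp}$.

Two primes $\ovp,\ovp'$ are in the same \emph{class} if they have the same decomposition field $E$, their Frobenius elements agree on $E(\sV_0)$, and $\alpha_{\ovp}/\alpha_{\ovp'}$ is an $e_0$-th power locally at each place of $E$ above $\sV_0$.
\end{defn}

\begin{defn}
Write $\kappa$ for the Kummer map with coefficients $\mu_{e_0}$. An element $m\in M(-1)^{G_{\ovq}}$ is a $G_{E(\ovq)}$-equivariant map $\mu_{e_0}\to M$, and the \emph{ramification section} is defined by
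\[\fB_{\ovq}(m)=\cores_{E(\ovq)/F}\big(m_*\kappa(\alpha_{\ovq})\big)\in H^1(G_F,M).\]
For $\tau\in G_F$, put $L_\tau=E(\ovp)\cdot\tau E(\ovq)$ and $n_\tau=\#(\mu_{e_0}\cap L_\tau)$. The \emph{symbol} $[\ovp,\ovq]$ is the function sending $\tau$ to the Hilbert symbol $(\alpha_{\ovp},\tau\alpha_{\ovq})$ of order $n_\tau$ in the completion of $L_\tau$ at $\ovp$.
\end{defn}

Inertia permutes the $e_0$-th roots of $\alpha_{\ovp}$ transitively, so we may choose $\Frob\ovp$ to fix one of them. A class $\phi\in H^1(G_{\ovp},M)$ is determined by its \emph{coordinates}
\[\big(\phi(t_{\ovp}),\,\phi(\Frob\ovp)\big)\in M\times M_{G_{E(\ovp)}}.\]

\begin{lem}\label{lem:symbols}
Let $m\in M(-1)^{G_{\ovq}}$.
\begin{enumerate}
\item The class $\fB_{\ovq}(m)$ is unramified outside $\sV_0\cup\{\ovq\cap F\}$, and its value at $t_{\ovq}$ is $m$.
\item For $v\in\sV_0$, its restriction to $G_v$ depends only on $m$ and the class of $\ovq$.
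\item In each of the two cases $\ovp=\ovq$ and $\ovp\cap F\ne\ovq\cap F$, its coordinates at $\ovp$ depend only on $m$, the classes of $\ovp$ and $\ovq$, and $[\ovp,\ovq]$.
\item If $\phi\in H^1(G_{E(\ovp)},M)$ is unramified outside $\sV_0$, then it has the same coordinates at all primes in the class of $\ovp$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $E=E(\ovq)$. For a decomposition group $D\subset G_F$, the double coset formula \cite[(1.5.6)]{NSW} reads
\[\res_D\fB_{\ovq}(m)=\sum_{\tau\in D\backslash G_F/G_E}\cores^{D\cap G_{\tau E}}_D\big((\tau m)_*\kappa(\tau\alpha_{\ovq})\big).\]
Taking $D=G_v$ gives (2).

Now take $D=G_{\ovp}$. The double cosets depend only on $E(\ovp)$ and $E$. The group $D\cap G_{\tau E}$ corresponds to the completion of $L_\tau$, an unramified extension of some degree $d$. The valuation of $\tau\alpha_{\ovq}$ there is divisible by $e_0$ unless $\ovp\cap\tau E=\tau(\ovq\cap E)$. This exception does not occur if $\ovp\cap F\neq\ovq\cap F$. If $\ovp=\ovq$, it occurs only for the double coset of $1$, whose term $m_*\kappa(\alpha_{\ovq})$ has coordinates $(m,0)$.

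Every other term is the corestriction of an unramified class. It therefore has coordinates $(0,(\tau m)(\zeta))$, where $\zeta$ is the value of $\kappa(\tau\alpha_{\ovq})$ at $(\Frob\ovp)^d$. Only the image of $\zeta$ in $(\mu_{e_0})_{G_{L_\tau}}$ matters. This quotient has order $n_\tau$, so the image is determined by $\zeta^{e_0/n_\tau}$. By the formula for the tame Hilbert symbol, this is $[\ovp,\ovq](\tau)$ or its inverse, according to convention. This proves (1) and (3).

In (4), the image of $\phi$ in the coinvariants is a homomorphism that factors through the Galois group of $E(\ovp)(\sV_0)/E(\ovp)$.
\end{proof}

\section{Selmer groups in grids of twists}\label{sec:selmer}

From now on $e_0>1$ is a power of a prime $\ell$. Let $\Z_\ell[\xi]$ be the ring generated by a primitive $e_0$-th root of unity $\xi$, with trivial Galois action. Put $\omega=\xi-1$, which is a uniformizer, and $\F=\langle\xi\rangle$. For a character $\chi$ with values in $\F$, let $\overline\chi$ be the reduction of $(\chi-1)/\omega$ modulo $\omega$. It is a homomorphism to $\F_\ell$.

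\begin{defn}\label{defn:selmer}
A \emph{twistable module} is a discrete $\Z_\ell[\xi]$-module $N$, isomorphic as a group to a finite power of $\Q_\ell/\Z_\ell$, with a continuous linear action of $G_F$ ramified at finitely many places. We fix $N$ and an unpacked tuple $(K/F,\sV_0,e_0)$ such that $G_K$ acts trivially on $N[\omega]$ and $N$ is unramified outside $\sV_0$. The twist $N^\chi$ is the group $N$ with $\sigma$ acting as $\chi(\sigma)\sigma$. Thus $N^\chi[\omega]=N[\omega]$ as Galois modules.

For each $v\in\sV_0$ and $\chi\colon G_v\to\F$, we fix a divisible $\Z_\ell[\xi]$-submodule $W_v(\chi)$ of $H^1(G_v,N^\chi)$. For $v\notin\sV_0$, let $W_v(\chi)$ be the group of unramified classes if $\chi$ is unramified, and $0$ otherwise. These groups are also divisible. For $\chi\colon G_F\to\F$, the \emph{Selmer group} $\Sel N^\chi$ consists of the classes in $H^1(G_F,N^\chi)$ that restrict into $W_v(\chi|_{G_v})$ for all $v$. A \emph{Selmer cocycle} is a cocycle representing such a class.

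Let $\Sel^{\omega^k}N^\chi$ be the preimage of $\Sel N^\chi$ in $H^1(G_F,N^\chi[\omega^k])$. The rank $r_{\omega^k}(N^\chi)$ is the dimension of $\omega^{k-1}\Sel^{\omega^k}N^\chi\subseteq H^1(G_F,N[\omega])$ modulo the image of $H^0(G_F,N[\omega])$ under the connecting map for multiplication by $\omega$ on $N^\chi$.
\end{defn}

Implied constants, and the meaning of ``large'', depend only on $N$ and $(K/F,\sV_0,e_0)$.

\begin{defn}\label{defn:grid}
A \emph{grid} is a product $X=\prod_{s\in S}X_s$, over a finite nonempty set $S$, of finite nonempty sets of primes of $\overline\Q$ not above $\sV_0$. The primes in each $X_s$ belong to one class, have Frobenius acting trivially on $\mu_{e_0}$, and lie above distinct primes of $K(\sV_0)$. Primes from different sets $X_s$ lie above different primes of $F$. Put $H_s=\max_{\ovp\in X_s}\Nm(\ovp\cap F)$. The \emph{height} of $X$ is $H=\prod_sH_s$.

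A \emph{grid of twists} consists of a grid $X$, a character $\chi_0\colon G_F\to\F$ unramified outside $\sV_0$, and generators $h_s$ of $\F(-1)$. The twist attached to $x=(x_s)_s\in X$ is
\[\chi(x)=\chi_0\cdot\prod_{s\in S}\fB_{x_s}(h_s).\]
The \emph{grid class} $[x_0]$ of $x_0\in X$ is the set of $x\in X$ with $[x_s,x_{s'}]=[x_{0s},x_{0s'}]$ for all $s,s'\in S$, including $s=s'$.
\end{defn}

\begin{rmk}
We have made some conventions of \cite{Smi1} explicit. Smith gives several equivalent definitions of ``unpacked''. We use the one that his symbols, and so his theorem, presuppose. In his definition of a class, the first condition of Definition \ref{defn:class} is implicit and the third is arranged by the choice of generators. The condition that primes of $X_s$ be distinct over $K(\sV_0)$ is imposed in \cite[Theorem 5.2 and Section 6.2]{Smi1}. Without it, $\#X_s$ would say nothing about the number of twists.
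\end{rmk}

Let $\mathscr S\subset H^1(G_F,N[\omega])$ be the finite group of classes unramified outside $\sV_0$, and define
\[\mathscr M=\mathscr S\oplus\bigoplus_{s\in S}N[\omega](-1)^{G_{x_s}},\qquad \Psi_x\big(\phi_0,(m_s)_s\big)=\phi_0+\sum_s\fB_{x_s}(m_s).\]
The space $\mathscr M$ does not depend on $x$. By Lemma \ref{lem:symbols}(1), $\Psi_x$ maps it isomorphically onto the group of classes unramified outside $\sV_0$ and the primes $x_s\cap F$, and this group contains $\Sel^\omega N^{\chi(x)}$. Write $\pi_s\colon\mathscr M\to N[\omega]$ for the projection to $m_s$, so that $\pi_s(z)=\Psi_x(z)(t_{x_s})$.

\begin{prop}\label{prop:base}
Let $x,x'\in[x_0]$, and put $A=\Sel N^{\chi(x)}$.
\begin{enumerate}
\item The characters $\chi(x)$ and $\chi(x')$ agree on $G_v$ for $v\in\sV_0$, and on $G_{x_s}$ if $x_s=x'_s$.
\item The space $V_\omega=\Psi_x^{-1}(\Sel^\omega N^{\chi(x)})$ does not depend on $x$.
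\item The map $V_\omega\to A[\omega]$ is surjective. Its kernel is isomorphic to $H^0(G_F,N[\omega])$, and each $\pi_s$ is injective on this kernel. For all $k\geq1$,
\[r_{\omega^k}(N^{\chi(x)})=\dim\big(A[\omega]\cap\omega^{k-1}A\big).\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix $z\in\mathscr M$. By Lemma \ref{lem:symbols}, the restrictions of $\chi(x)$ and $\Psi_x(z)$ at $\sV_0$, and their coordinates at $x_s$, do not depend on $x\in[x_0]$. This gives (1). It also reduces (2) to the local condition at $x_s$.

Since $\chi(x)(t_{x_s})$ generates $\F$, the $G_{x_s}$-invariants of $N^{\chi(x)}$ lie in $N[\omega]$. The local condition therefore says that $\Psi_x(z)$ is, on $G_{x_s}$, the image under the connecting map of some $m\in N[\omega]^{G_{E(x_s)}}$. If $\omega m'=m$, this image is the cocycle
\begin{equation}\label{eq:connecting}
\sigma\longmapsto(\sigma m'-m')+\overline{\chi(x)}(\sigma)\,m.
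\end{equation}
Lemma \ref{lem:symbols}(4) applies to the first summand. So the coordinates of \eqref{eq:connecting} at $x_s$ do not depend on $x$, and (2) follows.

For (3), divisibility of $N$ shows that $\Sel^{\omega^k}N^{\chi(x)}$ maps onto $A[\omega^k]$. The kernel of $H^1(G_F,N[\omega])\to H^1(G_F,N^{\chi(x)})$ consists of the classes \eqref{eq:connecting} with $m\in H^0(G_F,N[\omega])$. The value of such a class at $t_{x_s}$ is a unit multiple of $m$. The assertions follow.
\end{proof}

\subsection{Duality and the Cassels--Tate pairing}
Let $T$ be the Tate module of $N$, so $N=(T\otimes\Q_\ell)/T$. The \emph{dual} of $N$ is the twistable module $N^\vee=\Hom(T,\mu_{\ell^\infty})$, on which $\xi$ acts through $\xi^{-1}$ on $T$. Then $(N^\chi)^\vee=(N^\vee)^\chi$. Multiplication by $\omega^k$ identifies $N[\omega^k]$ with $T/\omega^kT$, which is dual to $N^\vee[\omega^k]$. For $k=1$ we write this pairing as $m\cdot m'\in\frac1\ell\Z/\Z$.

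Each $W_v(\chi)$ is the image of a unique subspace of $H^1(G_v,T^\chi\otimes\Q_\ell)$. The local condition for $(N^\vee)^\chi$ is defined as the image of the orthogonal complement of that subspace. Outside $\sV_0$, these conditions again have the form in Definition \ref{defn:selmer}, since unramified subspaces are orthogonal complements \cite[Proposition 1.4.2]{Rub}. So everything above applies to $N^\vee$. We write $V_\omega^\vee$ for the resulting space and keep the symbols $\Psi_x$ and $\pi_s$.

\begin{defn}
We are in the \emph{alternating case} if $e_0=2$ and there is an equivariant isomorphism $N\cong N^\vee$ that matches the local conditions, makes the pairings on $N[2^k]$ alternating, and has trivial Poonen--Stoll class \cite[Definition 1.6]{MS}. This class is taken in $H^1(G_F,N[2])$, where it is the same for all twists. In this case we identify $N$ with $N^\vee$. Otherwise we are in the \emph{non-alternating case}.
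\end{defn}

The following pairing is due to Flach \cite{Fla}. We quote it from Morgan and Smith \cite[Theorems 1.3 and 1.7, Definition 3.2, and Section 4]{MS}.

\begin{thm}\label{thm:CT}
There is a bilinear pairing $\langle\ ,\ \rangle\colon\Sel N^\chi\times\Sel(N^\vee)^\chi\to\Q/\Z$ with $\langle\xi\phi,\xi\psi\rangle=\langle\phi,\psi\rangle$, whose two kernels are the maximal divisible subgroups. In the alternating case it is alternating.

Suppose $f\in Z^1(G_F,N^\chi)$ and $\psi\in Z^1(G_F,N^\vee[\omega])$ are such that $\omega f$ and $\psi$ are Selmer cocycles. For each $v$, choose $f_v\in Z^1(G_v,N^\chi)$ with class in $W_v(\chi)$ and with $\omega f_v=\omega f$ on $G_v$. Then
\begin{equation}\label{eq:CT}
\langle\omega f,\psi\rangle=\sum_v\inv_v\big((f-f_v)\cup\psi\big).
\end{equation}
\end{thm}

The $f_v$ exist because $W_v(\chi)$ and $N$ are divisible. Formula \eqref{eq:CT} is the cochain definition of the pairing, in the case where the chosen global lift is a cocycle.

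\subsection{The distribution of higher Selmer ranks}
In the alternating case, let $P(j\,|\,n)$ be the probability that a uniformly random alternating $n\times n$ matrix over $\F_2$ has kernel of dimension $j$. In the non-alternating case, put $u=r_\omega(N^{\chi(x_0)})-r_\omega((N^\vee)^{\chi(x_0)})$ and use uniformly random $(n-u)\times n$ matrices over $\F_\ell$ instead, with $P(j\,|\,n)=0$ if $n<u$.

\begin{thm}\label{thm:main}
There is $C>0$, depending only on $N$ and $(K/F,\sV_0,e_0)$, with the following property. Let $[x_0]$ be a grid class in a grid of twists of height $H>C$. Suppose it is ready for higher work (Definition \ref{defn:ready}), and put $r_1=r_\omega(N^{\chi(x_0)})$. Then
\[\sum_{r_2,r_3,\dots}\left|\frac{\#\{x\in[x_0]:r_{\omega^k}(N^{\chi(x)})=r_k\text{ for all }k\ge1\}}{\#[x_0]}-\prod_{k\ge1}P(r_{k+1}\,|\,r_k)\right|\]
is at most $(\log\log H)^{-1/2}$. The sum is over all integer sequences with $r_1\ge r_2\ge r_3\ge\dots\ge0$.
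\end{thm}

\subsection{Readiness for higher work}
We use the abbreviations
\[\lambda=\log\log H,\qquad \cE(\delta)=\exp^{(3)}\big(\delta\log^{(3)}H\big)=\exp\exp(\lambda^\delta).\]
For fixed $0<\delta<\delta'$ and large $H$, both $\exp(\lambda^{O(1)})$ and $\cE(\delta)^{\lambda^{O(1)}}$ are smaller than $\cE(\delta')$.

\begin{defn}\label{defn:ready}
Suppose $H>20$. Consider the indices $s$ for which $\#X_s>1$ and the primes of $X_s$ have trivial Frobenius in $K(\sV_0)/F$. Such an index is a \emph{potential prefix index} if $H_s\le\exp^{(3)}(\frac23\log^{(3)}H^2)$, and a \emph{potential a/b index} if $H_s\ge\cE(3/4)$.

Given a nonempty set $\Spre$ of potential prefix indices, let $V\subseteq V_\omega$ and $V^\vee\subseteq V^\vee_\omega$ be the subspaces killed by $\pi_s$ for all $s\in\Spre$. We call $\Spre$ a \emph{set of prefix indices} if $\dim V=r_\omega(N^{\chi(x_0)})$ and $\dim V^\vee=r_\omega((N^\vee)^{\chi(x_0)})$.

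The class $[x_0]$ is \emph{ready for higher work} if each positive integer up to $\log^{(3)}H$ is the size of a set of prefix indices for which the following hold.
\begin{enumerate}
\item $\#S\le(\log\log H^2)^2$.
\item If $\#X_s>1$, then $H_s\ge\cE(1/3)$ and $\#X_s\ge H_s/\cE(2/7)$.
\item $\#[x_0]\ge\#X/\cE(1/4)$ and $r_\omega(N^{\chi(x_0)})\le(\log^{(3)}H^2)^{1/4}$.
\item In the non-alternating case, suppose $V=U\oplus\langle z_a\rangle$ and $V^\vee=U'\oplus\langle z_b\rangle$ with $z_a,z_b\ne0$. Then there are potential a/b indices $s_a,s_b$ such that $\pi_{s_a}$ kills $U$ and $V^\vee$, $\pi_{s_b}$ kills $V$ and $U'$, and $\pi_{s_a}(z_a)\cdot\pi_{s_b}(z_b)\ne0$.
\item In the alternating case, suppose $V=U\oplus\langle z_a\rangle\oplus\langle z_b\rangle$ with $z_a,z_b\neq0$. Then there are potential a/b indices $s_a,s_b$ such that $\pi_{s_a}$ kills $U$ and $z_b$, $\pi_{s_b}$ kills $U$ and $z_a$, and $\pi_{s_a}(z_a)\cdot\pi_{s_b}(z_b)\ne0$.
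\end{enumerate}
\end{defn}

This is \cite[Definition 4.19]{Smi1}, where $V$ is written $\mathrm{k}V_\omega$. The sixth condition there is contained in our definition of the alternating case.

\section{A bilinear character sum}\label{sec:bilinear}

In this section, $C$ denotes absolute constants. Let $L$ be a number field of degree $n$ and absolute discriminant $\Delta_L$. If $\eta$ is a nontrivial primitive Hecke character of $L$ of finite order, with finite conductor $\mathfrak f$, then its $L$-function is entire and of polynomial growth in vertical strips. Rademacher's convexity bound \cite[Theorem 5]{Rad} gives
\begin{equation}\label{eq:convex}
|L(\tfrac12+iy,\eta)|\le C^n(\Delta_L\Nm\mathfrak f)^{1/2}(3+|y|)^{n/2}.
\end{equation}

\begin{prop}\label{prop:bilinear}
Let $Q,B\ge3$ with $\Delta_L\le Q$, and put $m=\lceil10\log Q/\log B\rceil$. Let $\eta_1,\dots,\eta_R$, with $R\le Q$, be distinct characters $G_L\to\C^\times$ whose conductors have norm at most $Q$. Let $\fp$ range over a set of primes of $L$ of norm at most $B$ at which all $\eta_i$ are unramified. If $|\beta_\fp|\le1$, then
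\[\sum_{i\le R}\Big|\sum_\fp\beta_\fp\,\eta_i(\Frob\fp)\Big|\le(Cnm\log B)^n\,B\,R^{1-1/(2m)}.\]
\end{prop}

\begin{proof}
View each $\eta_i$ as a primitive Hecke character, equal to zero on ideals not coprime to its conductor. Put $Z=B^m\ge Q^{10}$ and
\[K_{ij}=\sum_\fn\eta_i(\fn)\overline{\eta_j(\fn)}\exp(-\Nm\fn/Z),\]
where $\fn$ runs over the nonzero integral ideals. With $\delta=1/\log Z$, the inequality $\exp(-y)\le y^{-1-\delta}$ gives $K_{ii}\le Z^{1+\delta}\zeta(1+\delta)^n\le(C\log Z)^nZ$.

For $i\neq j$, the Dirichlet series of $\eta_i\overline{\eta_j}$ is the $L$-function of a nontrivial primitive character, with the Euler factors at the primes dividing the two conductors removed. On the line $\Re s=\frac12$, removing them costs a factor of at most $Q^2$. Write $K_{ij}$ as the Mellin integral of this series against $\Gamma(s)Z^s$ and move to that line. By \eqref{eq:convex},
\[|K_{ij}|\le(Cn)^nQ^4Z^{1/2}\le(Cn)^nZ/R.\]

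Let $\Sigma_m=\sum_i|\sum_\fp\beta_\fp\eta_i(\fp)|^m$. Expanding the power, we have $\Sigma_m=\sum_\fn c(\fn)\sum_i\alpha_i\eta_i(\fn)$ for some $\alpha_i$ of modulus $1$, where $c$ is supported on ideals of norm at most $Z$. Unique factorization gives $|c(\fn)|\le m!$, and there are at most $nB$ primes $\fp$, so $\sum|c(\fn)|^2\le m!\,n^mZ$. Cauchy--Schwarz now yields
\[\Sigma_m^2\le m!\,n^mZ\cdot3\sum_{i,j}|K_{ij}|\le m!\,n^m(Cn\log Z)^nZ^2R.\]
The proposition follows from H\"older's inequality $\Sigma_1\le R^{1-1/m}\Sigma_m^{1/m}$.
\end{proof}

\section{From ranks to pairings}\label{sec:reduction}

For the rest of the paper, $[x_0]$ is ready for higher work and $H$ is large. Put $k_1=\lfloor\log^{(3)}H\rfloor$. Fix a set of $k_1$ prefix indices as in Definition \ref{defn:ready}, with its spaces $V$ and $V^\vee$. Both have dimension $O(\#S)=O(\lambda^2)$.

For $x\in[x_0]$ and $k\geq1$, let $V_k(x)$ be the set of $z\in V$ such that $\Psi_x(z)=\omega^{k-1}\phi$ in $\Sel N^{\chi(x)}$ for some $\phi$ in that group. Define $V^\vee_k(x)$ in the same way. For such $z$ and $\phi$, and for $z'\in V_k^\vee(x)$, put
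\[\langle z,z'\rangle_{x,k}=\langle\phi,\Psi_x(z')\rangle\in\tfrac1\ell\Z/\Z.\]

\begin{lem}\label{lem:pairings}
We have $V_1(x)=V$, $V_1^\vee(x)=V^\vee$ and $\dim V_k(x)=r_{\omega^k}(N^{\chi(x)})$. The pairing $\langle\ ,\ \rangle_{x,k}$ is well defined, and its kernels are $V_{k+1}(x)$ and $V^\vee_{k+1}(x)$. In the alternating case it is alternating.
\end{lem}

\begin{proof}
Put $A=\Sel N^{\chi(x)}$ and $A'=\Sel(N^\vee)^{\chi(x)}$. By Proposition \ref{prop:base}, the map $V\to A[\omega]$ is injective and $\dim A[\omega]$ does not depend on $x$. The two dimensions agree at $x_0$, so the map is an isomorphism. The same holds for $V^\vee$, and the first sentence follows.

Each of $A$ and $A'$ is the direct sum of a divisible module and a finite one. The finite parts are dual to each other, and the adjoint of $\omega$ is a unit multiple of $\omega$. So the annihilator of $A[\omega^k]$ is $\omega^kA'$, and the annihilator of $A'[\omega]\cap\omega^{k-1}A'$ is $\omega A+A[\omega^{k-1}]$. This shows that the pairing is well defined and identifies its kernels. In the alternating case $\omega=-2$, so $\langle\phi,\omega^{k-1}\phi\rangle=0$.
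\end{proof}

For $x_1\in[x_0]$, let $\langle x_1\rangle_k$ be the set of $x\in[x_0]$ with $V_j(x)=V_j(x_1)$ and $V_j^\vee(x)=V_j^\vee(x_1)$ for all $j\le k$. A \emph{test element} is a nonzero element $w$ of $V_k(x_1)\otimes V_k^\vee(x_1)$, or of $\bigwedge^2V_k(x_1)$ in the alternating case. We write $\ct_x(w)$ for the value of $\langle\ ,\ \rangle_{x,k}$ at $w$, whenever $w$ lies in the corresponding space for $x$.

\begin{thm}\label{thm:equi}
For $1\le k\le k_1$, $x_1\in[x_0]$ and any test element $w$, we have
\[\Big|\sum_{x\in\langle x_1\rangle_k}\ee(\ct_x(w))\Big|\le\frac{\#[x_0]}{\cE(1/4)}.\]
\end{thm}

This will be proved in Section \ref{sec:proof}.

\begin{proof}[Proof that Theorem \ref{thm:equi} implies Theorem \ref{thm:main}]
Let $\mu_k$ be the distribution of $(\dim V_j(x))_{j\le k}$ on $[x_0]$, and let $\nu_k$ be the distribution predicted by the Markov chain. In the non-alternating case, Lemma \ref{lem:pairings} shows that $\dim V_k(x)-\dim V_k^\vee(x)=u$ for all $k$. So in both cases, a uniformly random pairing of the relevant kind has left kernel of dimension $j$ with probability $P(j\,|\dim V_k(x))$.

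Let $k\le k_1$. By Theorem \ref{thm:equi} and Fourier inversion, the number of $x\in\langle x_1\rangle_k$ with a given pairing differs from the uniform count by at most $\#[x_0]/\cE(1/4)$. There are at most $\exp(\lambda^{O(1)})$ choices of the set $\langle x_1\rangle_k$ and the pairing. Hence
\[\|\mu_{k+1}-\nu_{k+1}\|_1\le\|\mu_k-\nu_k\|_1+\exp(\lambda^{O(1)})/\cE(1/4).\]
As $\mu_1=\nu_1$, we get $\|\mu_{k_1+1}-\nu_{k_1+1}\|_1\le1/\cE(1/5)$.

Call $n$ \emph{terminal} if $P(n\,|\,n)=1$. The only available pairing is then zero, so both the actual sequence and the Markov chain stay at $n$ once they reach it. If $\rho$ is the $\nu_{k_1+1}$-probability that the last term is not terminal, the sum in Theorem \ref{thm:main} is therefore at most $2/\cE(1/5)+2\rho$.

A non-terminal $n$ has $P(n\,|\,n)\le\frac12$. There are at most $(k_1+1)^{r_1}$ nonincreasing sequences of $k_1+1$ nonnegative integers starting at $r_1$, and each decreases at most $r_1$ times. By Definition \ref{defn:ready}(3),
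\[\rho\le(k_1+1)^{r_1}2^{r_1-k_1}=\lambda^{-\log2+o(1)}.\]
Since $\log2>\frac12$, the theorem follows.
\end{proof}

\section{Algebra and combinatorics for cubes}\label{sec:cubes}

Given points $p,q$ of a product $\prod_{s\in D}X_s$ and a subset $T\subseteq D$, let $(p,q)_T$ be the point with coordinate $q_s$ for $s\in T$ and $p_s$ for $s\notin T$. These points are the vertices of the \emph{cube from $p$ to $q$}. We allow $p_s=q_s$.

\subsection{Differences of cocycles}
Let $G$ be a profinite group acting continuously and linearly on a discrete torsion $\Z_\ell[\xi]$-module $M$. Call a family $\Omega$ of elements of $G$ \emph{rigid} if zero is the only element of $Z^1(G,M[\omega])$ that vanishes on $\Omega$. The same then holds for $Z^1(G,M^\chi)$, for every $\chi\colon G\to\F$. Indeed, if $f$ is a nonzero cocycle, then some $\omega^if$ is nonzero with values in $M[\omega]$.

Let $D$ be a set of size $k+1\ge2$. Take characters $\chi_\emptyset$ and $\theta_s$, for $s\in D$, from $G$ to $\F$, and put $\chi_T=\chi_\emptyset\prod_{s\in T}\theta_s$. Given functions $f_T\colon G\to M$, define their differences by
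\[f^U=\sum_{T\subseteq U}(-1)^{|U\setminus T|}f_T,\qquad\text{so that}\quad f_T=\sum_{U\subseteq T}f^U.\]
The cocycle condition for $f_T$ in $M^{\chi_T}$ is $f_T(\sigma\tau)=f_T(\sigma)+\chi_T(\sigma)\sigma f_T(\tau)$. The alternating sum of these equations over $T\subseteq U$ is the Leibniz rule
\begin{equation}\label{eq:Leibniz}
f^U(\sigma\tau)=f^U(\sigma)+\sum_{W\subseteq U}\chi_W(\sigma)\prod_{s\in U\setminus W}\big(\theta_s(\sigma)-1\big)\,\sigma f^W(\tau).
\end{equation}
The coefficient of the term indexed by $W$ is divisible by $\omega^{|U\setminus W|}$.

\begin{lem}\label{lem:cube}
Let $\Omega$ be rigid, and let $\varphi_T\colon\Omega\to M[\omega^{k+1}]$ be given for $T\subseteq D$. For each $\sigma\in\Omega$, assume that $\omega^k\varphi_T(\sigma)$ does not depend on $T$, and that there is $s\in D$ such that $\varphi_T(\sigma)$ depends only on whether $s\in T$.

Suppose $\varphi_T$ extends to a cocycle $f_T\in Z^1(G,M^{\chi_T})$ for every $T\ne D$. Then the same is true for $T=D$, and
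\begin{equation}\label{eq:small}
\omega^{k+1-|U|}f^U=0\qquad\text{for all }U\subseteq D.
\end{equation}
\end{lem}

\begin{proof}
The assumptions give $\omega^{k+1}\varphi^\emptyset=0$, $\omega^k\varphi^U=0$ for $|U|=1$, and $\varphi^U=0$ for $|U|\ge2$. We prove \eqref{eq:small} for $U\ne D$ by induction on $|U|$. Multiply \eqref{eq:Leibniz} by $\omega^{k+1-|U|}$. The terms with $W\ne U$ vanish by induction, so $\omega^{k+1-|U|}f^U$ is a cocycle for $M^{\chi_U}$. It vanishes on $\Omega$, so it is zero.

Now define $f_D$ by requiring $f^D=0$. It extends $\varphi_D$ because $\varphi^D=0$. Equation \eqref{eq:Leibniz} holds for $U=D$, since all of its terms are zero. As the other $f_T$ are cocycles, so is $f_D$.
\end{proof}

\begin{lem}\label{lem:conj}
In the situation of Lemma \ref{lem:cube}, let $|U|=k$. Let $G'$ be the normal subgroup of elements that act trivially on $M[\omega]$ and lie in the kernel of $\theta_s$ for all $s\in U$. Then $f^U$ restricts to a homomorphism $G'\to M[\omega]$. If $\sigma\in G'$ and $f_T(\sigma)$ is the same for all $T\subseteq U$, then
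\[f^U(\tau\sigma\tau^{-1})=\prod_{s\in U}\overline{\theta_s}(\tau)\ \tau\big(\omega^kf_\emptyset(\sigma)\big)\qquad\text{for all }\tau\in G.\]
\end{lem}

\begin{proof}
By \eqref{eq:small}, $f^U$ and $\omega^kf_\emptyset$ take values in $M[\omega]$. So \eqref{eq:Leibniz} gives $f^U(\sigma'\tau)=f^U(\sigma')+f^U(\tau)$ for $\sigma'\in G'$ and $\tau\in G$. In particular $f^U(\tau\sigma\tau^{-1})=f^U(\tau\sigma)-f^U(\tau)$. Expand the right side with \eqref{eq:Leibniz}. Only the term $W=\emptyset$ survives, and it has the stated value.
\end{proof}

\subsection{Two rounds of Cauchy--Schwarz}
Let $P=\prod_{s\in J}X_s$ be a product of $k$ finite nonempty sets. For $\gamma\colon P\to\C$, put
\[\Delta\gamma(p,q)=\prod_{T\subseteq J}\mathcal C^{|J\setminus T|}\gamma\big((p,q)_T\big),\]
where $\mathcal C$ is complex conjugation. Below, $y$ ranges over a finite nonempty set, and $p,q,q'$ range over $P$.

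\begin{lem}\label{lem:box}
Let $\gamma_y$ and $u_{y,s}$, for $s\in J$, be complex functions on $P$. Suppose that $|u_{y,s}|\le1$ and that $u_{y,s}$ does not depend on the coordinate $s$. Then
\[\Big|\EE_{y,p}\,\gamma_y(p)\prod_su_{y,s}(p)\Big|^{2^k}\le\big|\EE_{y,p,q}\,\Delta\gamma_y(p,q)\big|.\]
\end{lem}

\begin{proof}
The case $k=0$ is trivial. Otherwise, pick $s\in J$ and apply Cauchy--Schwarz in all variables except $p_s$. This removes $u_{y,s}$ and replaces $p_s$ by two variables $p_s,q_s$. The square of the average is thus bounded by an average of the same kind in $k-1$ coordinates, with parameter $(y,p_s,q_s)$ and main function $\gamma_y(q_s,\cdot)\overline{\gamma_y(p_s,\cdot)}$. Now use induction.
\end{proof}

\begin{prop}\label{prop:twice}
Let $\gamma_y$ and $g_{y,p}$ be complex functions on $P$ with $|\gamma_y|\le1$, and suppose that
\begin{equation}\label{eq:drop}
\Delta\gamma_y(p,q)=g_{y,p}(q)\prod_{T\subsetneq J}\big|\gamma_y\big((p,q)_T\big)\big|
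\end{equation}
for all $y,p,q$. Then
\[\big|\EE_{y,p}\,\gamma_y(p)\big|^{4^k}\le\EE_{p,q,q'}\big|\EE_y\,\Delta g_{y,p}(q,q')\big|.\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:box}, $|\EE_{y,p}\gamma_y(p)|^{2^k}$ is at most the absolute value of the average of \eqref{eq:drop}. The factor indexed by $T$ does not depend on $q_s$ for $s\notin T$. So Lemma \ref{lem:box} applies a second time, in the variable $q$ and with parameter $(y,p)$.
\end{proof}

The last lemma lets us pass from containments to equalities.

\begin{lem}\label{lem:mobius}
Let $\mathscr A$ be an abelian group of order at most $2^d$, with $d$ a positive integer. Let $\mathscr F$ be a family of subgroups that is closed under passing to larger subgroups. To each $x$ in a finite set, attach $A(x)\in\mathscr F$ and $\gamma(x)\in\C$. If $|\sum_{A(x)\supseteq A}\gamma(x)|\le\epsilon$ for all $A\in\mathscr F$, then
\[\sum_{A\in\mathscr F}\Big|\sum_{A(x)=A}\gamma(x)\Big|\le2^{d^2(d+1)}\epsilon.\]
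\end{lem}

\begin{proof}
Every subgroup is generated by $d$ elements, so there are at most $2^{d^2}$ subgroups. The sum over $A(x)=A$ is the sum over $A(x)\supseteq A$ minus the sums over $A(x)=A'$ for $A'\supsetneq A$. By induction on $i$, it has size at most $2^{d^2i}\epsilon$ when $A$ has index at most $2^i$.
\end{proof}

\section{Higher Selmer groups on cubes}\label{sec:proof}

We now prove Theorem \ref{thm:equi}. Fix $k$, $x_1$ and $w$ as in its statement.

\subsection{The moving primes}

\begin{lem}\label{lem:indices}
There are potential a/b indices $s_a,s_b$ and finitely many vectors $z_i\in V_k(x_1)$ and $z_i'\in V_k^\vee(x_1)$ with the following properties.
\begin{enumerate}
\item The element $w$ is $\sum z_i\otimes z_i'$, or $\sum z_i\wedge z_i'$ in the alternating case, and
\[\pi_{s_b}(z_i)=0,\qquad\pi_{s_a}(z_i')=0,\qquad\sum_i\pi_{s_a}(z_i)\cdot\pi_{s_b}(z_i')\ne0.\]
\item Whether $x\in[x_0]$ lies in $\langle x_1\rangle_k$ is determined by the intersections of $V_j(x)$ and $V_j^\vee(x)$, for $j\le k$, with $\ker\pi_{s_a}$ and with $\ker\pi_{s_b}$.
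\end{enumerate}
Moreover, for $M\in\{N,N^\vee\}$, every locally trivial class in $H^2(G_F,M[\omega])$ is zero.
\end{lem}

\begin{proof}
In the non-alternating case, choose bases of $V_k(x_1)$ and $V_k^\vee(x_1)$, and basis vectors $z_a,z_b$ such that $z_a\otimes z_b$ has nonzero coefficient in $w$. Extend to bases of $V$ and $V^\vee$, let $U$ and $U'$ be the spans of the other basis vectors, and apply Definition \ref{defn:ready}(4). Expanding $w$ in the bases gives (1). Part (2) holds because $\pi_{s_b}$ kills $V$ and $\pi_{s_a}$ kills $V^\vee$.

In the alternating case, order a basis $y_1,\dots,y_m$ of $V_k(x_1)$ so that $w=\sum_{i<j}c_{ij}\,y_i\wedge y_j$ has $c_{1m}\ne0$. Apply Definition \ref{defn:ready}(5) with $z_a=y_1$, $z_b=y_m$ and a complement $U$ containing the other $y_i$. This expansion gives (1). For (2), the intersection with $\ker\pi_{s_b}$ determines whether $y_1\in V_j(x)$, which is necessary for $x\in\langle x_1\rangle_k$. If so, $V_j(x)$ is spanned by $y_1$ and its intersection with $\ker\pi_{s_a}$.

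Since $w\ne0$, every nonzero vector of $V$ can serve as $z_a$ in Definition \ref{defn:ready}, and every nonzero vector of $V^\vee$ can serve as $z_b$. So no such vector is killed by all the $\pi_s$. A locally trivial class in $H^1(G_F,M[\omega])$ gives a vector of $V$ or $V^\vee$ that is killed by all the $\pi_s$, so it is zero. The last assertion follows by Poitou--Tate duality \cite[(8.6.7)]{NSW}.
\end{proof}

\begin{notat}\label{notat:slice}
From now on, $\Spre$ denotes any $k$ of our $k_1$ prefix indices; the spaces $V$ and $V^\vee$ are unchanged. By Lemma \ref{lem:indices}(1), $s_a$ and $s_b$ are distinct and lie outside $\Spre$. Put
\[\Sact=\Spre\cup\{s_a,s_b\},\qquad P=\prod_{s\in\Spre}X_s.\]
For $s\in\Sact$, partition $X_s$ into at most $[K(\sV_0):F]$ pieces, each of which maps injectively to the primes of $F$. Choose one piece for each $s\in\Sact$ and one prime of $X_s$ for each $s\notin\Sact$. Let $\cX$ be the set of points of $[x_0]$ compatible with these choices, and assume it is nonempty. We write its points as $(p,a,b)\in P\times X_{s_a}\times X_{s_b}$. Each condition defining $\cX$ involves at most two coordinates.

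Let $\sV$ consist of $\sV_0$ and the places below the fixed primes. When a place of $F$ lies below a fixed prime or a prime in a chosen piece, we take that prime as the chosen place above it and do not distinguish the two.

Let $\Gamma$ be the union of the groups $G_v$, for $v\in\sV$, and a set of coset representatives for $G_{K(\sV_0)}$ in $G_F$. Let $\Omega$ be the family formed by $\Gamma$ and the $t_v$ with $v\notin\sV$.
\end{notat}

Let $M$ be $N$ or $N^\vee$. We will use three facts repeatedly.
\begin{enumerate}
\item[(R)] The family $\Omega$ is rigid for $M$.
\item[(L1)] For $x\in\cX$, the restriction of $\chi(x)$ to $G_v$ is independent of $x$ if $v\in\sV$. Its restriction to $G_{x_s}$ depends only on $x_s$.
\item[(L2)] For $x\in\cX$ and $s\in\Sact$, the restriction to $G_{x_s}$ of a Selmer cocycle for $M^{\chi(x)}$ is determined by $x_s$ and its value at $t_{x_s}$.
\end{enumerate}
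For (R), a cocycle in $M[\omega]$ that vanishes on $\Omega$ is unramified outside $\sV_0$. It thus factors through $\Gal(K(\sV_0)/F)$, where it is zero. Fact (L1) is Proposition \ref{prop:base}(1). For (L2), two such restrictions differ by the coboundary of some $m\in M$. If they agree at $t_{x_s}$, then $\omega m=0$. But $G_{x_s}\subset G_K$ acts trivially on $M[\omega]$, so the coboundary is zero.

\subsection{Certificates}

\begin{defn}\label{defn:cert}
A \emph{type} is a triple $(M,j,c)$ with $M\in\{N,N^\vee\}$, $1\le j\le k$ and $c\in\{s_a,s_b\}$. A \emph{certificate} of this type at $x\in\cX$ is a pair $(z,f)$. Here $z$ lies in $V$ or $V^\vee$, according to $M$, and has $\pi_c(z)=0$, while $f\in Z^1(G_F,M^{\chi(x)}[\omega^{j+1}])$. We require that
\begin{enumerate}
\item $\omega f$ is a Selmer cocycle;
\item $\omega^jf$ represents $\Psi_x(z)$ in $H^1(G_F,M[\omega])$;
\item $f(t_v)=0$ for every $v\notin\sV$ that is not a coordinate of $x$.
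\end{enumerate}
Its \emph{signature} is $\big(z,\ f|_\Gamma,\ (f(t_{x_s}))_{s\in\Sact}\big)$. By (R), a certificate at $x$ is determined by its type and signature.
\end{defn}

\begin{lem}\label{lem:exist}
A vector $z\in V$ with $\pi_c(z)=0$ belongs to a certificate of type $(N,j,c)$ at $x$ if and only if $z\in V_j(x)$. The same holds for $N^\vee$.
\end{lem}

\begin{proof}
Necessity is clear. Suppose $z\in V_j(x)$. Since $N$ is divisible, we can adjust by a coboundary to find a Selmer cocycle $\phi$ such that $\omega^{j-1}\phi$ has values in $N[\omega]$ and represents $\Psi_x(z)$ there. The obstruction to dividing $\phi$ by $\omega$ lies in $H^2(G_F,N[\omega])$. It is locally trivial because the local conditions are divisible, so it is zero by Lemma \ref{lem:indices}. Thus $\phi=\omega f$ for a cocycle $f$, and (1) and (2) hold.

At a place $v$ as in (3), $\phi$ vanishes on $I_v$. So $m_v=f(t_v)$ lies in $N[\omega](-1)^{G_v}$, and it is zero for almost all $v$. Subtracting from $f$ cocycles that represent the $\fB_v(m_v)$ gives (3), by Lemma \ref{lem:symbols}(1), and does not change $\omega f$.
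\end{proof}

\begin{prop}\label{prop:closure}
Fix a type $(M,j,c)$ and put $D=\Spre\cup\{c\}$. Let $(x_T)_{T\subseteq D}$ be a cube in $\cX$ whose coordinates outside $D$ are constant. Suppose there are certificates $(z,f_T)$ of this type at $x_T$ for all $T\ne D$, with a common signature. Then there is one at $x_D$ with the same signature, and the $f_T$ are as in Lemma \ref{lem:cube}. In particular, \eqref{eq:small} holds.
\end{prop}

\begin{proof}
The characters $\chi(x_T)$ have the form $\chi_\emptyset\prod_{s\in T}\theta_s$. The signature and condition (3) prescribe the values $\varphi_T$ of a certificate at $x_T$ on $\Omega$, for every $T\subseteq D$. These values do not depend on $T$, except at $t_v$ with $v$ one of the two primes in a direction $s\in D$. There the value depends only on whether $s\in T$, and it is killed by $\omega^j$ because $\pi_s(z)=0$. So Lemma \ref{lem:cube} gives a cocycle $f_D$ that has the right signature and satisfies (3). It has values in $M[\omega^{j+1}]$ since $f^D=0$.

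We check (1). At places in $\sV$, it follows from (L1), since $f_D$ and $f_\emptyset$ agree there. Outside $\sV$ and the coordinates of $x_D$, it follows from (3). If $v$ is an active coordinate of $x_D$, choose $s\in D$ such that $v$ is a coordinate of every $x_T$ with $s\in T$. By \eqref{eq:small},
\[\sum_{T\ni s}(-1)^{|D\setminus T|}\,\omega f_T=\omega f^D+\omega f^{D\setminus\{s\}}=0.\]
By (L2), the cocycles $\omega f_T$ in this sum with $T\ne D$ all agree on $G_v$. The signs add up to zero, so $\omega f_D$ agrees with them there. By (L1), it satisfies the local condition at $v$.

For (2), take $T=D\setminus\{s\}$ with $s\in\Spre$. Then $\Psi_{x_T}(z)=\Psi_{x_D}(z)$. The cocycle $\omega^jf_T$ has values in $M[\omega]$ and agrees with $\omega^jf_D$ on $\Omega$, so the two are equal by (R).
\end{proof}

\begin{prop}\label{prop:difference}
Let $x=(p,a,b)$ and $x'=(p',a,b)$ lie in $\cX$. Suppose they have certificates $(z,f)$ and $(z,f')$ of type $(N,k,s_b)$ with the same signature. If $z'\in V^\vee$ and $\pi_{s_a}(z')=0$, then $(f-f')(\Frob b)\in N[\omega]$ and
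\[\langle\omega f,\Psi_x(z')\rangle-\langle\omega f',\Psi_{x'}(z')\rangle=\varepsilon\,(f-f')(\Frob b)\cdot\pi_{s_b}(z'),\]
where the sign $\varepsilon$ depends only on conventions.
\end{prop}

\begin{proof}
The classes $\Psi_x(z')$ and $\Psi_{x'}(z')$ are equal. Represent them by a cocycle $\psi$, and compare the two sums \eqref{eq:CT} term by term.

At $v\in\sV$, the twists agree and $f=f'$, so we can take $f_v=f'_v$ and the terms are equal. If $v$ is $a$ or a coordinate of $p$ or $p'$, then $\psi(t_v)=0$. Hence $\psi$ vanishes on $G_v$ by (L2), and both terms are zero. At any other $v\ne b$, both terms are cup products of unramified classes, so they are zero.

At $b$, the twists agree, and $\omega f=\omega f'$ on $G_b$ by (L2). We can again take $f_b=f_b'$. The difference of the pairings is therefore $\inv_b((f-f')\cup\psi)$. The group $G_b$ acts trivially on $N[\omega]$, $N^\vee[\omega]$ and $\mu_\ell$, and $f-f'$ is an unramified homomorphism $G_b\to N[\omega]$. The cup product of an unramified character with a Kummer class has invariant equal, up to a fixed sign, to the value at Frobenius times the valuation \cite[Chapter XIV, \S1]{Ser}. Since $\psi(t_b)=\pi_{s_b}(z')$, this gives the formula.
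\end{proof}

The signatures of a given type lie in a finite group that does not depend on $x\in\cX$. To bound its order, note that $f|_{G_v}$, for $v\in\sV$, lies in a fixed group of cocycles by (L1). That group has order at most $\#Z^1(G_v,M[\omega])^{k+1}$. Moreover $\#Z^1(G_v,M[\omega])=O(1)$, since for $v\notin\sV_0$ a cocycle is determined by its values at $t_v$ and $\Frob v$. So the product $\mathscr A$ of the signature groups over all $4k$ types satisfies
\begin{equation}\label{eq:size}
\log\#\mathscr A=O(k^2\,\#S)=\lambda^{O(1)}.
\end{equation}

The certificates of one type at $x$ form a group. Let $A(x)\subseteq\mathscr A$ be the product, over all types, of the groups of their signatures. Call a subgroup $A\subseteq\mathscr A$ \emph{admissible} if, for every $i$, its projections contain a signature of type $(N,k,s_b)$ with first entry $z_i$ and one of type $(N^\vee,k,s_a)$ with first entry $z_i'$. A subgroup containing an admissible subgroup is admissible. By Lemma \ref{lem:exist}, $\ct_x(w)$ is defined whenever $A(x)$ is admissible.

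\subsection{The proof of Theorem \ref{thm:equi}}

\begin{prop}\label{prop:closedsum}
Let $A$ be admissible, and put $Y=\{x\in\cX:A(x)\supseteq A\}$. Then
\[\Big|\sum_{x\in Y}\ee(\ct_x(w))\Big|\le\frac{\#P\cdot\#X_{s_a}\cdot\#X_{s_b}}{\cE(3/10)}.\]
\end{prop}

\begin{proof}
Let $\gamma_{a,b}(p)$ be $\ee(\ct_x(w))$ if $x=(p,a,b)\in Y$, and $0$ otherwise. Say that $(p,q,a,b)$ is \emph{full} if $((p,q)_T,a,b)\in Y$ for all $T\subseteq\Spre$. Say that $a$ is \emph{linked} to $(p,q)$ if $(p,q,a,b')$ is full for some $b'$, and that $b$ is linked to $(p,q)$ if $(p,q,a',b)$ is full for some $a'$.

\medskip\noindent\emph{Step 1: the sum over a cube.}
For each $i$, fix a signature of type $(N,k,s_b)$ coming from $A$ with first entry $z_i$. If $(p,q,a,b)$ is full, let $f_{i,T}$ be the cocycle of the certificate with this signature at $((p,q)_T,a,b)$. Proposition \ref{prop:closure}, applied to a cube that is degenerate in the direction $s_b$, shows that the difference $f_i^{\Spre}$ has values in $N[\omega]$. Define
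\[\Theta_{p,q,a}(\sigma)=\varepsilon\sum_if_i^{\Spre}(\sigma)\cdot\pi_{s_b}(z_i')\qquad(\sigma\in G_F).\]
If $(p,q,a,b')$ is also full, then \eqref{eq:small} with $U=\Spre\cup\{s_b\}$ shows that $b$ and $b'$ give the same function. So $\Theta_{p,q,a}$ is well defined whenever $a$ is linked to $(p,q)$. Comparing each vertex with $(p,a,b)$ by Proposition \ref{prop:difference}, we get
\begin{equation}\label{eq:full}
\Delta\gamma_{a,b}(p,q)=\ee\big(\Theta_{p,q,a}(\Frob b)\big)\qquad\text{if }(p,q,a,b)\text{ is full}.
\end{equation}

\medskip\noindent\emph{Step 2: removing $Y$.}
Let $g_{a,b,p}(q)$ be $\ee(\Theta_{p,q,a}(\Frob b))$ if $a$ and $b$ are both linked to $(p,q)$, and $0$ otherwise. We claim that \eqref{eq:drop} holds with $y=(a,b)$. By \eqref{eq:full}, it is enough to show that $(p,q,a,b)$ is full whenever the right side of \eqref{eq:drop} is nonzero.

So suppose that $((p,q)_T,a,b)\in Y$ for all $T\ne\Spre$, and that $(p,q,a,b')$ and $(p,q,a',b)$ are full. Any two coordinates of $(q,a,b)$ occur together in one of the points $(p,a,b)$, $(q,a,b')$ and $(q,a',b)$. Hence $(q,a,b)\in\cX$. Now take any signature coming from $A$, of type $(M,j,c)$. If $c=s_b$, apply Proposition \ref{prop:closure} to the cube from $(p,a,b')$ to $(q,a,b)$. If $c=s_a$, apply it to the cube from $(p,a',b)$ to $(q,a,b)$. In either case the signature occurs at $(q,a,b)$. So $(q,a,b)\in Y$, which proves the claim.

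Proposition \ref{prop:twice} now gives
\begin{equation}\label{eq:afterCS}
\big|\EE_{a,b,p}\,\gamma_{a,b}(p)\big|^{4^k}\le\EE_{p,q,q'}\big|\EE_{a,b}\,\Delta g_{a,b,p}(q,q')\big|.
\end{equation}

\medskip\noindent\emph{Step 3: the characters.}
Fix $p,q,q'$ with $q_s\ne q_s'$ for all $s\in\Spre$. Let $X_a'$ and $X_b'$ be the sets of $a$ and of $b$ that are linked to $(p,(q,q')_T)$ for every $T$. Then
\begin{equation}\label{eq:bil}
\sum_{a,b}\Delta g_{a,b,p}(q,q')=\sum_{a\in X_a'}\sum_{b\in X_b'}\ee\big(\Theta_a(\Frob b)\big),
\end{equation}
where $\Theta_a=\sum_T(-1)^{k-|T|}\Theta_{p,(q,q')_T,a}$. To bound this, we may assume that $X_a'$ and $X_b'$ are nonempty. The set $\Pi$ of all primes $p_s,q_s,q_s'$ then lies in the chosen pieces.

Put $\theta_s=\fB_{q_s}(h_s)/\fB_{p_s}(h_s)$ and $\theta_s'=\fB_{q'_s}(h_s)/\fB_{p_s}(h_s)$. Let $L$ be the compositum of $K$ and the fields cut out by these $2k$ characters. It is Galois over $F$, and its degree over $\Q$ is $n\le[K:\Q]e_0^{2k}=\lambda^{O(1)}$. By Lemma \ref{lem:symbols}, $L/K$ is ramified only above $\Pi$, and there tamely. By (L1), each $b\in X_b'$ splits completely in $L/F$. So $\Frob b$ is also a Frobenius element over $L$, for a prime of norm at most $H_{s_b}$.

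By Lemma \ref{lem:conj}, each $\Theta_a$ is a homomorphism $G_L\to\frac1\ell\Z/\Z$. We compute its ramification at a finite place $v\notin\Pi$. Let $\sigma$ be any element of $I_v\cap G_L$ if $v\in\sV$, and let $\sigma=t_v$ otherwise. On each of the cubes used to define $\Theta_a$, the value $f_{i,T}(\sigma)$ does not depend on $T$. The element $m_i=\omega^kf_{i,T}(\sigma)$ is the same on all these cubes:
\begin{itemize}
\item if $v\in\sV$, it is given by the signature, and so does not depend on $a$;
\item if $v=a$, it is $\pi_{s_a}(z_i)$;
\item otherwise it is $0$, by Definition \ref{defn:cert}(3) and because $\pi_{s_b}(z_i)=0$.
\end{itemize}
Summing the formula of Lemma \ref{lem:conj} over these cubes gives
\begin{equation}\label{eq:ram}
\Theta_a(\tau\sigma\tau^{-1})=\varepsilon\prod_{s\in\Spre}\big(\overline{\theta_s'}(\tau)-\overline{\theta_s}(\tau)\big)\sum_i(\tau m_i)\cdot\pi_{s_b}(z_i')
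\end{equation}
for all $\tau\in G_F$.

Fix $a_0\in X_a'$ and put $\eta_a=\ee(\Theta_a-\Theta_{a_0})$ on $G_L$. By \eqref{eq:ram}, $\eta_a$ is unramified at all finite primes not above $\Pi\cup\{a,a_0\}$. Above this set it is at most tamely ramified, as its order divides $\ell$.

The $\eta_a$ are distinct. To see this, take $\sigma=t_a$ and $\tau=\prod_st_{q'_s}$, in any order. The element $\tau$ acts trivially on $N[\omega]$. Each factor of the product in \eqref{eq:ram} is nonzero, because $\theta_s'/\theta_s=\fB_{q_s'}(h_s)/\fB_{q_s}(h_s)$ takes the value $h_s$ at $\tau$. So $\Theta_a(\tau\sigma\tau^{-1})\ne0$ by Lemma \ref{lem:indices}(1), whereas $\Theta_{a'}(\tau\sigma\tau^{-1})=0$ for $a'\ne a$.

\medskip\noindent\emph{Step 4: the estimate.}
The at most $3k$ primes in $\Pi$ have norm at most $\cE(7/10)$, while $H_{s_a}\ge\cE(3/4)$. By tameness, $\Delta_L$ and the norms of the conductors of the $\eta_a$ are therefore at most $Q=H_{s_a}^{3n}$. Also $\#X_a'\le nH_{s_a}\le Q$. Apply Proposition \ref{prop:bilinear} with $B=H_{s_b}$ and coefficients $\ee(\Theta_{a_0}(\Frob b))$. The exponent there satisfies
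\[m\le31n\max\big(1,\ \log H_{s_a}/\log H_{s_b}\big),\]
so \eqref{eq:bil} has absolute value at most
\[(31Cn^2\log H)^n\cdot nH_{s_a}H_{s_b}\cdot\min(H_{s_a},H_{s_b})^{-1/(62n)}.\]
The first factor is $\exp(\lambda^{O(1)})$, and the minimum is at least $\cE(3/4)$. By Definition \ref{defn:ready}(2), the whole expression is at most $\#X_{s_a}\#X_{s_b}/\cE(1/2)$.

The same condition shows that the proportion of triples $(p,q,q')$ with $q_s=q_s'$ for some $s$ is at most $k\,\cE(2/7)/\cE(1/3)$. So the right side of \eqref{eq:afterCS} is at most $\cE(1/3)^{-1/2}$. Since $4^k\le\lambda^2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
By Lemmas \ref{lem:indices}(2) and \ref{lem:exist}, the set $\cX\cap\langle x_1\rangle_k$ is a union of sets $\{x\in\cX:A(x)=A\}$ with $A$ admissible. Proposition \ref{prop:closedsum}, Lemma \ref{lem:mobius} and \eqref{eq:size} give
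\[\Big|\sum_{x\in\cX\cap\langle x_1\rangle_k}\ee(\ct_x(w))\Big|\le\frac{\exp(\lambda^{O(1)})}{\cE(3/10)}\prod_{s\in\Sact}\#X_s.\]
Sum this over the fixed primes and over the $\lambda^{O(1)}$ choices of pieces in Notation \ref{notat:slice}. The total is at most $\#X/\cE(2/7)$, which is at most $\#[x_0]/\cE(1/4)$ by Definition \ref{defn:ready}(3). This proves Theorem \ref{thm:equi}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
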